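\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hb}{\bar h}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\pf}{\noindent\textbf{Proof:}~~}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Griess algebras of central charge less than two\\ and Miyamoto involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the compact VOAs of OZ-type which are generated by their Griess algebras
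and have central charge less than $2$. Apart from Virasoro VOAs and tensor products,
they are the series $A(1/2,c_n^1)$ studied by Lam and Yamauchi and exactly five further
VOAs. Nothing is assumed about the dimension of the Griess algebra, Ising vectors or
rationality, and the bound $2$ is sharp. We also determine the groups generated by the
Miyamoto involutions of these VOAs.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $u$ be a Virasoro vector of a vertex operator algebra (VOA) $V$, and suppose that
it generates the simple Virasoro VOA of central charge
\[
  c(p)=1-\frac{6}{p(p+1)},\qquad p=3,4,5,\dots .
\]
Miyamoto \cite{Mi} attached to $u$ the automorphism $\tau_u=(-1)^{4p(p+1)u_{(1)}}$ of $V$.
For $p=3$ and the moonshine VOA, these are the 2A-involutions of the Monster. To find
relations among Miyamoto involutions, one identifies a small sub VOA from its Griess
algebra and then studies its modules.

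Lam and Yamauchi \cite{LY} did this for the VOA $\A_n=A(1/2,c_n^1)$, the even part of
the tensor product of a free fermion and the unitary $N=1$ Virasoro superalgebra of
central charge
\[
  c_n^1=\frac32\Bigl(1-\frac{8}{(n+2)(n+4)}\Bigr),\qquad n=1,2,3,\dots .
\]
Their characterization has three hypotheses: the Griess algebra is 3-dimensional, it
contains an Ising vector, and this vector has the eigenvalue $1/2$. They showed that the
Miyamoto involutions of $\A_n$ generate an elementary abelian group of order at most $4$.

The other results in this direction also prescribe the generators. Two-dimensional
Griess algebras are treated in \cite{ZD}. The Griess algebras generated by two Ising
vectors were found by Sakuma \cite{Sa}, and the corresponding VOAs are studied in
\cite{SY,LYY,DZ,Zh,JZ}. VOAs generated by Ising vectors of $\sigma$-type are classified
in \cite{JLY1,JLY2}, and Feng \cite{F} proved uniqueness for certain Matsuo algebras of
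higher Virasoro vectors. Classifications by the central charge are known for $c<1$
\cite{KL} and, under rationality assumptions, for $c=1$ \cite{GR}.

The purpose of this paper is to remove all three hypotheses for compact VOAs. The
central charges of the $\A_n$ increase to $2$, and we keep only the condition $c<2$.
In Theorem \ref{thm:main} we show that a compact VOA of OZ-type with $c<2$ which is
generated by its Griess algebra is a tensor product of Virasoro VOAs and of the
following VOAs $U$.
\begin{equation}\label{eq:list}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 U & \A_n & U_{9/5} & U_{13/7} & U_{3C} & U_{3A} & U_{4B}\\ \hline
 c & \frac12+c_n^1 & \frac95 & \frac{13}{7} & \frac{16}{11} & \frac{58}{35} & \frac{19}{10}\\
 \dim U_2 & 3&3&3&3&4&5\\
 G & 2^2 & 2^2 & 2^2 & \mathrm S_3 & \mathrm S_3 & \mathrm D_8
\end{array}
\end{equation}
Here $U_{3C}$, $U_{3A}$ and $U_{4B}$ are the dihedral VOAs of \cite{LYY}. The VOAs
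$U_{9/5}$ and $U_{13/7}$ come from standard coset constructions and contain no Ising
vector. In Theorem \ref{thm:group} we show that, in any VOA containing $U$, the
Miyamoto involutions of $U$ generate a quotient of the group $G$ in the last row
($\mathrm D_8$ has order $8$). The first column is the main theorem of \cite{LY}.
The bound is sharp, since every real number $c\ge2$ occurs (Remark \ref{rem:sharp}).

The starting observation is that, when $c<2$ and the Griess algebra has dimension at
least $3$, a Virasoro vector of least central charge has $p\le 8$ and very few possible
eigenvalues. This uses the variational method of Meyer and Neutsch \cite{MN}; see also
\cite{T}. We then exclude the candidates which do not exist by two tools. One is the
positivity of a four-point function, as in the conformal bootstrap. The other is a
module over the Zhu algebra, modelled on induced modules (cf.~\cite{CKM}), whose
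construction needs no information about the commutant.

The article is organized as follows. Section 2 collects known results and studies
Virasoro vectors of least central charge. Section 3 gives a criterion for a Griess
algebra to determine its VOA. Sections 4 and 5 classify the Griess algebras without and
with an Ising vector. Section 6 constructs $U_{9/5}$ and $U_{13/7}$ and proves the two
main theorems.

\paragraph{Notation and terminology.}
A \emph{compact VOA} is a real VOA $V=\bigoplus_{n\ge0}V_n$ of OZ-type, that is, with
$V_0=\R\vac$ and $V_1=0$, whose invariant form with $(\vac|\vac)=1$ is positive definite.
Such a VOA is simple. We complexify it when we discuss modules. Its conformal vector is
$\w$ and its central charge is $c$. The \emph{Griess algebra} is $V_2$ with the product
$ab=a_{(1)}b$; its unit is $\w/2$. A \emph{Virasoro vector} is a non-zero $u\in V_2$ with
$u^2=2u$, and its central charge is $c_u=2(u|u)$. It is \emph{of type $p$} if $c_u=c(p)$,
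and an \emph{Ising vector} if $p=3$. A \emph{frame} is a decomposition of $\w$ into
orthogonal Virasoro vectors. The sub VOA generated by $S$ is $\la S\ra$.

\section{Virasoro vectors}

\subsection{The unitary series}

Let $K_p$ be the set of the numbers
\[
  h_{r,s}=\frac{N^2-1}{4p(p+1)},\qquad N=|r(p+1)-sp|,\quad 1\le r\le p-1,\quad 1\le s\le p .
\]
The integer $N$ is divisible by neither $p$ nor $p+1$, and $N\ne 2p+1$. Thus
$1\notin K_p$. The irreducible $L(c(p),0)$-modules are the $L(c(p),h)$ with $h\in K_p$,
and $\tau_u$ acts on them as $(-1)^{N+1}$. The fusion rules \cite{W} are
\[
  h_{r,s}\times h_{r',s'}=\sum_{i,j\ge1} h_{|r-r'|+2i-1,\,|s-s'|+2j-1},
\]
where $i\le\min\{r,r',p-r,p-r'\}$ and $j\le\min\{s,s',p+1-s,p+1-s'\}$. We also have
\begin{equation}\label{eq:hrs}
  h_{r,s}=h_{r,1}+h_{1,s}-\tfrac12(r-1)(s-1).
\end{equation}

A Virasoro vector $u$ of a compact VOA acts unitarily. By \cite{FQS}, either $c_u\ge1$ or
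$u$ is of some type $p$. Its eigenvectors in $V_2\cap u^\perp$ are highest weight
vectors, so in the second case their eigenvalues lie in $K_p$. The eigenspaces of $u$ on
$V_2$ for $0$ and $2$ are the Griess algebras of the commutants of $u$ and $\w-u$.

We will use the following two theorems.

\begin{thm}[\cite{LY}, Section 4]\label{thm:LY}
The compact VOA $\A_n$ is generated by its Griess algebra, which has dimension $3$.
It has exactly three frames of length two, $e+f=u+v=\sigma_eu+\sigma_ev$, where $e,u,v$
have types $3,n+2,n+3$. The third eigenvalues of $e$ and $u$ are $1/2$ and $h_{1,3}$.
In any VOA containing $\A_n$, the Miyamoto involutions of these vectors commute, and:\\
(1) if $n$ is even, then $\tau_u=\tau_{\sigma_eu}$, $\tau_v=\tau_{\sigma_ev}$ and
$\tau_u\tau_v=\tau_e$;\\
(2) if $n$ is odd, then $\tau_u=\tau_v$, $\tau_{\sigma_eu}=\tau_{\sigma_ev}$ and
$\tau_u\tau_{\sigma_eu}=\tau_e$.
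\end{thm}

\begin{thm}[\cite{Sa}, see also \cite{IPSS,LYY}]\label{thm:Sa}
Let $e\ne e'$ be Ising vectors of a compact VOA. Then
$2^{10}(e|e')\in\{0,4,5,6,8,13,32\}$. If they generate a 4-dimensional subalgebra of
$V_2$, then $(e|e')=13/2^{10}$ and it is the Griess algebra of $U_{3A}$, of central
charge $58/35$.
\end{thm}

\subsection{Minimal Virasoro vectors}

From now on $V$ is compact. We call a Virasoro vector \emph{minimal} if its central
charge is the least possible in $V$.

\begin{lem}\label{lem:min}
If $\dim V_2\ge2$, then $V$ has a minimal Virasoro vector, and it differs from $\w$.
Every eigenvalue $h$ of a minimal vector $u$ on $V_2\cap\{u,\w\}^\perp$ satisfies
\[
  6c_u/c-2\le h\le 1 .
\]
\end{lem}

\pf
Let $F(a)=(a^2|a)$ on the unit sphere of $V_2\cap\w^\perp$. For $t>0$, the vector
$u=s\w+ta$ is a Virasoro vector if and only if $a$ is a critical point of $F$,
$t^2=cs(1-s)/2$ and $tF(a)=2-4s$. Then $c_u=sc$. These equations make $F(a)$ a
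decreasing bijection from $s\in(0,1)$ onto $\R$. So the minimal vectors correspond to the
maxima of $F$.

Let $\lambda=F(a)$ be the maximum and $x\perp u,\w$ a unit vector with $ux=hx$. Put
$\mu=(ax|x)=(h-2s)/t$. Averaging $F(a\cos\varphi\pm x\sin\varphi)$ gives
$\lambda\cos^3\varphi+3\mu\cos\varphi\sin^2\varphi\le\lambda$. Taking $\varphi=2\pi/3$
and $\varphi\to0$, we get $-\lambda\le\mu\le\lambda/2$, which is the assertion.
\qed\medskip

In particular $c<1$ implies $\dim V_2=1$. Hence the $2$-eigenspace of a Virasoro vector
$u$ with $c_u<1$ is $\R u$.

\subsection{3-dimensional subalgebras}\label{sec:3dim}

Let $\w=u+v$ be a frame and $x\perp u,v$ a unit vector with $ux=hx$, $0<h<2$. Put
$\hb=2-h$. Suppose that $B=\Span\{u,v,x\}$ is a subalgebra. By invariance of the form,
\[
  x^2=\frac{2h}{c_u}u+\frac{2\hb}{c_v}v+\gamma x ,
\]
and we choose the sign of $x$ so that $\gamma\ge0$. For $\zeta\ne0$, the vector
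$u'=\theta u+\eta v+\zeta x$ is a Virasoro vector if and only if
\begin{equation}\label{eq:idem}
  \zeta^2=\frac{c_u}{h}\theta(1-\theta)=\frac{c_v}{\hb}\eta(1-\eta),\qquad
  h\theta+\hb\eta+\frac{\gamma\zeta}{2}=1 .
\end{equation}
Its central charge is $c'=\theta c_u+\eta c_v$. Write its eigenvalues on $B$ as $2,0,k$.
Substituting $\eta c_v=c'-\theta c_u$ in \eqref{eq:idem}, and taking the trace of $u'$ on
$B$, we obtain
\begin{equation}\label{eq:k}
  1-\eta=\frac{\hb\,\theta(1-\theta)c_u}{h(c'-\theta c_u)},\qquad
  k=\hb\theta+h\eta=h+\frac{\hb\,\theta(c'-c_u)}{c'-\theta c_u}.
\end{equation}

\begin{lem}\label{lem:second}
Suppose that $c<2$, $u$ is minimal and $h<c_u$. Then \eqref{eq:idem} has a solution with
$\zeta>0$ and
\begin{equation}\label{eq:bounds}
  \frac h4\le\theta<\frac12,\qquad \theta(1-\theta)<\frac{(2-c_u)h}{4c_u\hb},\qquad
  c'<\theta c_u+\frac{(2-c_u)(1-h\theta)}{\hb}.
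\end{equation}
We have $\theta=h/4$ if and only if $\gamma=0$ and $c'=c_u$. In that case $u_1=u$ and
$u_{2},u_3=\theta u+\eta v\pm\zeta x$ satisfy, for $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{eq:sym}
  u_iu_j=\frac h2(u_i+u_j-u_l),\qquad u_1+u_2+u_3=\frac{2+h}{2}\,\w,\qquad
  c=\frac{6c_u}{2+h}.
\end{equation}
\end{lem}

\pf
Note that $h<c_u<1$ and $\varrho=c_vh/(c_u\hb)<1$. For $\eta\in[0,1]$ define
$\theta\in[0,1/2)$ by $\theta(1-\theta)=\varrho\,\eta(1-\eta)$, and $\zeta\ge0$ by the first
equation of \eqref{eq:idem}. Then $h\theta+\hb\eta+\gamma\zeta/2$ moves continuously from
$0$ to $\hb>1$, so there is a solution with $0<\eta<1$. The upper bounds follow from
$c_v<2-c_u$ and $\hb\eta\le1-h\theta$. By \eqref{eq:k} and $c'\ge c_u$,
\[
  \hb\theta/h\ \ge\ 1-\eta\ \ge\ (1-h+h\theta)/\hb .
\]
This gives $\theta\ge h/4$ and the condition for equality. In that case $\eta=(2+h)/4$,
and \eqref{eq:sym} follows.
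\qed\medskip

We call $B$ \emph{symmetric} if \eqref{eq:sym} holds.

\section{A characterization by Griess algebras}

The next theorem has no restriction on $c$. We compare correlation functions, as Roitman
\cite{R} does, and use singular vectors as Serre relations, in the spirit of \cite{FS}.

\begin{thm}\label{thm:unique}
Let $V$ be a compact VOA generated by $V_2$. Suppose that $V_2$ is spanned by $\w$ and
Virasoro vectors $a_1,\dots,a_l$ of central charges less than $1$. Suppose that there are
integers $m_{ij}\ge0$ $(i\ne j)$ with $\sum_{j\ne i}m_{ij}\le2$ for all $i$, such that:\\
(1) if $m_{ij}=0$, then $a_ia_j=0$;\\
(2) $a_j$ is a sum of eigenvectors of $a_i$ with eigenvalues $0$, $2$, or $h_{r,s}$ with
$rs\le m_{ij}+1$.\\
If $V'$ is a compact VOA generated by $V_2'$, then every isometric algebra isomorphism
$V_2\to V_2'$ extends to an isomorphism $V\to V'$.
\end{thm}

\pf
Identify $V_2$ with $V_2'$. For $b_1,\dots,b_n\in V_2$, let $D$ be the difference of the
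rational functions $(\vac|Y(b_1,z_1)\cdots Y(b_n,z_n)\vac)$ computed in $V$ and in $V'$.
Since the forms are non-degenerate, it is enough to show $D=0$. We use induction on $n$.
By taking residues, the difference also vanishes when the arguments are iterated products
of fewer than $n$ elements of $V_2$ in total.

The function $D$ is $O(z_k^{-4})$ at infinity. By induction its poles are simple, and the
residue at $z_k=z_{k'}$ is obtained by inserting $(b_k)_{(0)}b_{k'}$. This vector is the
derivative of $b_{k'}$ if $b_k=\w$ or $b_k=b_{k'}=a_i$, and then there is no pole. So
$D=0$ if some $b_k$ is $\w$, and we may assume that each $b_k$ is one of the $a_j$.

Let $a_j$ occur $n_j$ times, and choose $i$ with $d=n_i$ maximal. Let $z_1,\dots,z_d$ be
the variables of $a_i$. Give the other variables distinct values $w_1,\dots,w_q$, and put
$m_\alpha=m_{ij}$ if $w_\alpha$ belongs to $a_j$. Then
\[
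  D=\sum_{\alpha_1,\dots,\alpha_d}
  \frac{\Psi(t_{\alpha_1}\cdots t_{\alpha_d})}{(z_1-w_{\alpha_1})\cdots(z_d-w_{\alpha_d})}
\]
for a linear form $\Psi$ on $\C[t_1,\dots,t_q]$ supported in degree $d$. Put
$L_m=(a_i)_{(m+1)}$. The singular vector of level $rs$ for $h_{r,s}$ has leading term
$L_{-1}^{rs}$. So by (1) and (2), $L_{-1}^{m_{ij}+1}a_j$ is a sum of products of at most
$m_{ij}+1$ elements of $V_2$, by the same formula in $V$ and $V'$. Hence $\Psi$ factors
through
\[
  R=\bigotimes_\alpha\C[t_\alpha]/(t_\alpha^{m_\alpha+1}).
\]
By the decay at infinity, $\Psi$ kills the multiples of $E_0=\sum t_\alpha$ and of
$E_1=\sum w_\alpha t_\alpha$.

Regard each factor of $R$ as an irreducible $\mathfrak{sl}_2$-module with raising
operator $t_\alpha$. The degree $d$ part has weight $2n_i-\sum_jm_{ij}n_j\ge0$ for the
diagonal $\mathfrak{sl}_2$. As $\Psi$ kills $E_0R$, it is invariant under the diagonal.
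Since the $w_\alpha$ are distinct, the diagonal and $E_1$ generate
$\mathfrak{sl}_2^{\oplus q}$. Thus $\Psi$ kills every $t_\alpha R$, and $\Psi=0$.
\qed\medskip

If $a_i$ is an Ising vector, then (2) always holds with $m_{ij}=1$, because $1/2=h_{2,1}$
and $1/16=h_{1,2}$.

\section{Griess algebras without Ising vectors}

\subsection{The four-point function}

Let $B$ be as in Section \ref{sec:3dim} and put $L_m=u_{(m+1)}$. For a polynomial
$\phi(s)$, set
\[
  \kappa_m(\phi)=(x_{(3-m)}x\,|\,\phi(L_0)\,x_{(3-m)}x).
\]
Write $H=2h$, $a=2h^2/c_u$, $b=2\hb^2/c_v$ and $\phi_k=\prod_{j=0}^{k-1}(s-H-j)$.

\begin{lem}\label{lem:four}
We have $\kappa_4(1)=2(1+a+b+\gamma^2)$, $\kappa_4(\phi_1)=0$ and
\[
  \kappa_4(\phi_2)=(4-H)(5-H)a+H(H+1)b+h\hb\gamma^2 .
\]
If $\gamma=0$, then also $\kappa_4(\phi_3)=-H(4-H)(5-H)a-H(H+1)(H+2)b$.
\end{lem}

\pf
The function $g_k(z)=(x|Y(x,1)Y(L_{-1}^kx,z)x)$ is rational, with poles only at $0$ and
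$1$. Locality, translation invariance and homogeneity give $g_k(1-z)=(-1)^kg_k(z)$. From
$[L_0,Y(w,z)]=Y(L_0w,z)+zY(L_{-1}w,z)$ we find that its expansions at $0$ and $\infty$ are
\[
  \sum_m\kappa_m(\phi_k)z^{m-4-k},\qquad
  (-1)^k\sum_m\kappa_m\bigl(s(s+1)\cdots(s+k-1)\bigr)z^{-m-k}.
\]
Multiply $g_0,g_1,g_2,g_3$ by $\frac1z+\frac1{z-1}$, $1$, $z(1-z)(1-2z)$, $z^2(1-z)^2$,
respectively. Each product has equal residues at $0$ and $1$. Since
$\kappa_0(\phi)=\phi(0)$ and $\kappa_1=0$, the residue theorem gives
\begin{align*}
 \kappa_4(1)&=\kappa_3(1)+\kappa_2(1)+2,\qquad \kappa_4(\phi_1)=0,\\
 \kappa_4(\phi_2)&=3\kappa_3(\phi_2)-2\kappa_2(\phi_2)+\kappa_2(s(s+1)),\\
 \kappa_4(\phi_3)&=2\kappa_3(\phi_3)-\kappa_2(\phi_3)-\tfrac12\kappa_2(s(s+1)(s+2)).
\end{align*}
Now $\kappa_2(\phi)=a\phi(2)+b\phi(0)+\gamma^2\phi(h)$. As $x_{(0)}x$ is half the
derivative of $x^2$, we have
$\kappa_3(\phi)=a\phi(3)+b\phi(0)+\frac12\gamma^2(h\phi(h+1)+\hb\phi(h))$.
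Substitution gives the lemma.
\qed\medskip

Decompose $x_{(-1)}x$ under $\la u\ra\otimes\la v\ra$. The highest weight vectors of
weight at most $3$ orthogonal to $\vac$ and $x$ do not couple to $x\times x$, since
$x^2\in B$ and $x_{(0)}x$ is a derivative. So $x_{(-1)}x$ is a sum of descendants of
$\vac$ and $x$ and of highest weight vectors of weight $4$. The descendants contribute
the standard coefficients of Virasoro conformal blocks \cite{BPZ}. If
$\phi(0)=\gamma\phi(h)=0$, the result is
\begin{equation}\label{eq:mu}
 \kappa_4(\phi)=\mu(\phi)+\beta_0\,\phi(4)+ab\,\phi(2)
 +\gamma^2\Bigl(\beta_1\,\phi(h+2)+\frac{h\hb}{4}\phi(h+1)\Bigr),
\end{equation}
\[
 \beta_0=\frac{9a}{10}+\frac{(5h+1)^2a}{5(5c_u+22)},\qquad
 \beta_1=\frac{h(h+1)^2}{4(2h+1)}+\frac{h^2(5h+1)^2}{2(2h+1)((2h+1)c_u+2h(8h-5))}.
\]
Here $\mu$ is integration against a \emph{non-negative} measure supported on the highest
weights in the fusion product $h\times h$. The denominator of $\beta_1$ is non-zero in
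the cases used below.

\subsection{Modules over the Zhu algebra}

Let $W$ be a compact VOA with Zhu algebra $A(W)=W/O(W)$ \cite{Z}. Let $u\in W$ be of type
$p$, and $M$ an irreducible $\la u\ra$-module with highest weight $h_M$. The space $W$ is
a sum of irreducible $\la u\ra$-modules $X$, each generated by a highest weight vector
$w_X\in W_{d_X}$ of highest weight $h_X$.

\begin{lem}\label{lem:zhu}
Suppose that, for every such $X$, the fusion product $X\boxtimes M$ is irreducible, with
highest weight $\tilde h_X$, and that $\delta_X=d_X-h_X+\tilde h_X-h_M$ is a non-negative
integer. Then the left module $A(W)$ has a non-zero quotient $T$ spanned by the images
$\bar w_X$. Moreover $[u]\bar w_X=\tilde h_X\bar w_X$, and $\bar w_X=0$ if $\delta_X>0$.
\end{lem}

\pf
Let $E:W\to\la u\ra$ be the orthogonal projection, $\nu$ a highest weight vector of $M$
and $\nu'$ its dual. Put $\chi(w)=\la\nu',Y_M(Ew,1)\nu\ra$. For homogeneous $y\in X$ and
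$y'\in X'$, consider the Laurent series
\[
  \Phi(z)=(1+z)^{\wt\,y}\chi(Y(y,z)y').
\]
Put $\epsilon=d_X-h_X+d_{X'}-h_{X'}$. The projection $E$ is a $\la u\ra$-homomorphism and
$E\circ(\w-u)_{(1)}=0$. Hence $z^\epsilon EY(\cdot,z)\cdot$ is a $\la u\ra$-intertwining
operator $X\times X'\to\la u\ra$. It is zero unless $h_X=h_{X'}$, which we now assume.

We apply the associativity and commutativity of intertwining operators for minimal models
\cite{H}. They show that $\Phi$ converges for $0<|z|<1$ and continues analytically along
paths in $\C\setminus\{0,-1\}$. Near $-1$ and near $\infty$, it is
$z^{-\epsilon}(1+z)^{\wt\,y}$ times a function of the form
\[
 \la\nu',\mathcal Y_1(y',1)\mathcal Y_2(y,1+z)\nu\ra,\quad\text{respectively}\quad
 \la\nu',\mathcal Y_3(y,1+z)\mathcal Y_4(y',1)\nu\ra .
\]
The intermediate module is the irreducible module $X\boxtimes M$. Comparing weights,
we see that $\Phi\in(1+z)^{\delta_X}\C[[1+z]]$ near $-1$ and $\Phi=O(z^{-\delta_{X'}})$
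near $\infty$. So $\Phi$ is single-valued, and it is a polynomial in $1/z$. Therefore
\[
  \chi(y\circ y')=\mathrm{Res}_z\,z^{-2}\Phi=0,\qquad
  \chi(y*y')=\mathrm{Res}_z\,z^{-1}\Phi=\Phi(\infty).
\]
Thus $\chi$ is a linear form on $A(W)$. Let $T$ be the quotient by the left ideal
$\{y'\mid\chi(A(W)*y')=0\}$. It is non-zero because $\chi(\vac)=1$.

If $\delta_{X'}>0$, then $X'$ maps to zero in $T$. If $\delta_{X'}=0$, then
$\Phi(\infty)$ depends on $y'$ only through the top component $\ell(y')$ of
$\mathcal Y_4(y',1)\nu$. Here $\mathcal Y_4$ is the non-zero intertwining operator
$X'\times M\to X'\boxtimes M$, unique up to a scalar. By \cite{FZ} we have
$\ell(w_{X'})\ne0$ and $\ell(u*y')=\tilde h_{X'}\ell(y')$. The lemma follows.
\qed\medskip

Recall that a Virasoro vector of type $p'$ acts semisimply on every $A(W)$-module, with
eigenvalues in $K_{p'}$ \cite{W}.

\begin{lem}\label{lem:seven}
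The Griess algebra of a compact VOA cannot be the symmetric algebra with $c_u=25/28$ and
$h=3/4$.
\end{lem}

\pf
Suppose that it is. Here $p=7$ and $h=h_{1,3}$, so only the highest weights $h_{1,s}$,
$s=1,3,5,7$, occur in $W=\la V_2\ra$. They are $0,\frac34,\frac{13}4,\frac{15}2$. Take
$h_M=h_{3,1}=9/7$. By \eqref{eq:hrs}, $\delta_X=d_X-(s-1)\ge0$. Lemma \ref{lem:zhu} gives
$T=T_1\oplus T_3\oplus T_5$, where $T_1=\C\bar\vac$, $T_3=\C\bar x$, and $[u]$ acts on
$T_s$ as $h_{3,s}=\frac97,\frac1{28},\frac{15}{28}$. Since $\bar v=0$, the central element
$[\w]$ acts as $9/7$. So the operators $A_i=[u_i]$ have sum $99/56$.

Put $C=[A_1,A_2]=[A_2,A_3]=[A_3,A_1]$. The module $T$ is the top level of a $W$-module
\cite{Z}. By the fusion rules, $C$ therefore connects two eigenvalues $l,l'$ of $A_i$ only
if they are $h_{r,s}$ and $h_{r,s\pm2}$. Such a pair satisfies
$(l-l')^2-\frac74(l+l')+\frac34=0$. Hence
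\[
  [A_i,[A_i,C]]-\tfrac74(A_iC+CA_i)+\tfrac34C=0 .
\]
Put $Q=(A_2-A_3)/2=\zeta[x]$, so that $C=[A_1,Q]$. The difference of the relations for
$i=2$ and $i=3$ says that $A_1$ commutes with
\[
  Z=2QA_1Q-Q^2A_1-A_1Q^2+\tfrac74Q^2 .
\]
Let $\xi_1=\bar\vac$ and $\xi_3=Q\xi_1$, and let $\xi_5$ be the $T_5$-component of
$Q\xi_3$. The $T_3$-component of $Z\xi_1$ is $\frac12$ times that of $Q\xi_3$, so both
vanish. The $T_5$-component of $Z\xi_3$ is then $\frac94$ times that of $Q\xi_5$, so both
vanish. Thus $T'=\Span\{\xi_1,\xi_3,\xi_5\}$ is stable under $A_1$ and $Q$, and $Q$ has
trace zero on it.

According as $\dim T'=1,2,3$, the trace of $A_2=\frac12(\frac{99}{56}-A_1)+Q$ on $T'$ is
$\frac{54}{224},\frac{248}{224},\frac{386}{224}$. Its eigenvalues are $(N_j^2-1)/224$
with $7\nmid N_j$ and $8\nmid N_j$, so $\sum N_j^2=55,250,389$. The number $55$ is not a
square. The triples for $389$ are
\[
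 (18,8,1),\ (18,7,4),\ (17,10,0),\ (17,8,6),\ (15,10,8),\ (14,12,7),
\]
and none is allowed. The pairs for $250$ are $(13,9)$ and $(15,5)$. Neither has sum or
difference $14$, so in this case $C=0$ on $T'$. But $C\xi_1=-\frac54\xi_3\ne0$.
\qed

\subsection{Classification}

\begin{prop}\label{prop:noIsing}
Suppose that $c<2$, $\dim V_2\ge3$ and $V$ has no Ising vector. Then $\dim V_2=3$, and
$c=9/5$ or $13/7$. In each case $V_2$ is unique. It is spanned by $\w$ and two Virasoro
vectors with third eigenvalue $h_{1,3}$, of type $5$ if $c=9/5$ and of type $4$ if
$c=13/7$.
\end{prop}

\pf
\emph{Step 1.} Let $u$ be minimal and $v=\w-u$. Then $u$ has type $p\ge4$. By Lemma
\ref{lem:min}, its eigenvalues on $\{u,v\}^\perp$ satisfy $3c_u-2<h\le1$, that is,
$0\le(2p+1)^2-N^2<72$. As $N\le2p-1$, we get $p\le8$ and the following possibilities.
\[
\begin{array}{c|ccccc}
 p&4&5&6&7&8\\ \hline
 h=h_{1,3}&3/5&2/3&5/7&3/4&7/9\\
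 \text{other }h&7/16&21/40&33/56&&
\end{array}
\]
If $h_{1,3}$ occurs, let $x$ maximize $(x^2|x)$ on the unit sphere of its eigenspace.
Otherwise let $x\perp u,v$ be any unit vector; then $\tau_ux=-x$. In both cases the
fusion rules show that $B=\Span\{u,v,x\}$ is a subalgebra, with $\gamma=0$ in the second.

\emph{Step 2.} We apply Lemma \ref{lem:four} and \eqref{eq:mu}. Decimals are rounded.

For $h=21/40$, the support of $\mu$ lies in $\{0,\frac1{15},\frac23,\frac75\}$, and
\[
 \mu(s)=0.7878+0.7219\,b,\qquad \mu(s^2)=0.7168+1.6013\,b .
\]
Since $c_v<6/5$, we have $b>3.6$. So $\mu(s(\frac75-s))<0$, which is impossible.

For $h=33/56$, the support lies in
$\{0,\frac1{21},\frac{10}{21},\frac57,\frac43,\frac{22}7\}$, and
\[
 \mu(s)=0.9660+0.7366\,b,\quad \mu(s^2)=0.5611+2.1046\,b,\quad \mu(s^3)=-0.0883+5.4118\,b .
\]
Here $b>3.4$, so $\mu(s(s-\frac43)(s-\frac{22}7))=1.45-0.92\,b<0$. But this polynomial is
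non-negative on the support.

For $h=3/5$, the support lies in $\{0,\frac35\}$, and $a=\frac{36}{35}$,
$\beta_0=\frac{3138}{2975}$, $\beta_1=\frac{384}{325}$. The equation
$\mu(s(s-\frac35))=0$ becomes $35\gamma^2=10b-4$. Write
$c_v=\frac95-\frac{18}{q(q+3)}$ with a real number $2<q<5$. Then
$\gamma^2=\frac{8(2q+3)^2}{63(q-2)(q+5)}$, and \eqref{eq:idem} has the solution
\[
 \theta=\frac{4(q-2)}{7(q+1)},\qquad \eta=\frac{q+3}{3(q+1)},\qquad
 \zeta^2=\frac{2(q-2)(q+5)}{7(q+1)^2},\qquad \zeta>0 .
\]
Its central charge is $1-6/(q(q+1))$. Hence $q=4$ and $c=13/7$. The algebra $B$ is
determined, $u'$ is of type $4$, and $k=3/5$.

\emph{Step 3.} In the five remaining cases, take $u'$ from Lemma \ref{lem:second} and put
$W=\la B\ra$. If $h=h_{1,3}$, only the weights $h_{1,s}$ with $s$ odd occur in $W$, and
we take $h_M=h_{2,1}$. If $h=7/16=h_{2,1}$, only the $h_{r,1}$ occur, and we take
$h_M=h_{1,3}$. By \eqref{eq:hrs}, $\delta_X$ equals $d_X-(s-1)/2$ or $d_X-(r-1)$. It is
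always a non-negative integer, and it is positive for $w_X=v$ and $w_X=x$. Lemma
\ref{lem:zhu} gives $[u']\bar\vac=\theta h_M\bar\vac$. From \eqref{eq:bounds} we obtain
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 (p,h)&(4,\frac7{16})&(5,\frac23)&(6,\frac57)&(7,\frac34)&(8,\frac79)\\ \hline
 h_M&3/5&2/5&3/8&5/14&11/32\\
 \theta<&0.154&0.25&0.246&0.248&0.252\\
 c'<&0.89&0.95&0.945&0.945&0.945\\
 \theta h_M\in&[\frac{21}{320},0.093)&[\frac1{15},0.1)&[\frac{15}{224},0.093)
 &[\frac{15}{224},0.089)&[\frac{77}{1152},0.087)
\end{array}
\]
So $u'$ has a type $p'$ with $p\le p'\le10$, and $\theta h_M\in K_{p'}$. The left end of
an interval can be attained only if $p'=p$. The set $K_4$ does not meet
$[\frac{21}{320},\frac1{10})$. For $p'=5,\dots,10$, the elements of $K_{p'}$ in this range
are
\[
 \tfrac1{15};\qquad \tfrac5{56};\qquad \tfrac{15}{224};\qquad \tfrac1{12};\qquad
 \tfrac1{15},\ \tfrac7{72};\qquad \tfrac7{88}.
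\]
This leaves nine cases with $p'>p$. In each, $k\in K_{p'}$, so $S=4p'(p'+1)k+1$ must be
the square of an integer. Formula \eqref{eq:k} shows that it is not:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
 p,p'&4,5&4,6&5,6&5,7&5,8&5,9&5,10&6,8&7,8\\ \hline
 \theta&\frac19&\frac{25}{168}&\frac{25}{112}&\frac{75}{448}&\frac5{24}&\frac{35}{144}
 &\frac{35}{176}&\frac29&\frac7{30}\\
 S&56.38&82.65&117.21&156.45&205.44&262.05&315.91&213.46&219.82
\end{array}
\]
Therefore $p'=p$, and $\theta=\frac16,\frac5{21},\frac3{16},\frac8{33}$ for $p=5,6,7,8$.
Now $\eta=1-\hb\theta/h$ and $c=c_u+c_u(1-\theta)/\eta$. This gives $c=2$ for $p=6$ and
$c=53/26$ for $p=8$, contrary to the hypothesis. For $p=5$ and $p=7$ we have
$\theta=h/4$, so $B$ is symmetric.

\emph{Step 4.} We show that the orthogonal complement $B^\perp$ in $V_2$ is zero. It is
stable under $B$. In the symmetric cases each $u_i$ is minimal, so by Lemma \ref{lem:min}
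its eigenvalues on $B^\perp$ lie in $K_p\cap[h,1]=\{h\}$. But $\sum u_i$ acts as
$2+h\ne3h$. So $B^\perp=0$. Lemma \ref{lem:seven} now excludes $p=7$, and $p=5$ gives
$c=9/5$.

Let $c=13/7$. By \eqref{eq:idem},
\begin{equation}\label{eq:g}
  g=\tfrac16(5u+5u'-\w)
\end{equation}
is a Virasoro vector of type $6$. On $B^\perp$ the minimal vectors $u$ and $u'$ have
eigenvalues in $\{\frac7{16},\frac35\}$. So the eigenvalues of $g$ lie in
$K_6\cap[\frac{19}{48},\frac23]=\{\frac{10}{21},\frac{33}{56}\}$, and those of the operator
$P=u+u'-\frac{83}{80}$ lie in $\{-\frac{37}{560},\frac{39}{560}\}$. On the other hand, $P$
anticommutes with $P'=u-u'$, and $P^2+P'^2=(13/80)^2$. So $P'$ is invertible and the
spectrum of $P$ is symmetric about $0$. Hence $B^\perp=0$.
\qed

\section{Griess algebras with an Ising vector}

In this section $c<2$ and $e$ is an Ising vector. Put $f=\w-e$ and write
$V_2=\R e\oplus B_0\oplus B_{1/2}\oplus B_{1/16}$ for the eigenspace decomposition under $e$.

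\subsection{Commutant superalgebras}

Suppose that $B_{1/2}\ne0$. By \cite{Y} (see \cite[Proposition 3.1]{LY}), the fixed point
subalgebra of $\tau_e$ is the even part of the tensor product of a free fermion $\psi$
and a vertex operator superalgebra. The latter has no vectors of weight $1/2$ or $1$.
Elements of $B_{1/2}$ have the form $y=\psi\otimes G$ with $G$ odd of weight $3/2$, and
\begin{equation}\label{eq:super}
  G_{(2)}G'=(y|y')\vac,\qquad G_{(1)}G'=0,\qquad G_{(0)}G'=yy'-2(y|y')e .
\end{equation}
For $t=G_{(0)}G$ we have $t_{(0)}=2G_{(0)}^2$, and skew-symmetry gives
\begin{equation}\label{eq:jac}
  3\,t_{(0)}G=2\,f_{(0)}t_{(1)}G .
\end{equation}

\begin{prop}\label{prop:one}
If $B_0=\R f$ and $\dim V_2\ge3$, then $V_2$ is the Griess algebra of $\A_n$, $U_{3C}$ or
$U_{3A}$. If moreover $c_f<1$, then $\dim V_2=3$, and either $c_f=7/10$ and
$B_{1/2}\ne0$, or $c_f=21/22$ and $B_{1/16}\ne0$.
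\end{prop}

\pf
Suppose first that $B_{1/2}=0$. A unit vector $x\in B_{1/16}$ spans a subalgebra with $e$
and $f$, and $\gamma=0$. Lemma \ref{lem:second} gives $u'$ with
$\frac1{64}\le\theta<\frac1{40}$ and $c'<4/5$. Then $k=(1+60\theta)/31$ lies in
$[\frac1{16},\frac1{10})$, which does not meet $K_4$. So $u'$ is an Ising vector, the
subalgebra is symmetric and $c=16/11$. A vector $x'\in B_{1/16}$ orthogonal to $x$ has
$xx'=0$, so $u'x'=x'$ by \eqref{eq:idem}. As $1\notin K_3$, we get $x'=0$. This is the
Griess algebra of $U_{3C}$.

Now let $y\in B_{1/2}$ be a unit vector. Then $y^2=2e+3f/c_f$. If $y'\in B_{1/2}$ is
orthogonal to $y$, then $yy'=0$. By \eqref{eq:super}, $G'$ supercommutes with $G$, hence
with $f$, and so $y'=0$. Thus $B_{1/2}=\R y$. Write $c_f=c_n^1$ with a real number $n>0$.
Then $\theta=\frac{n}{2(n+3)}$, $\eta=\frac{n+4}{2(n+3)}$ solves \eqref{eq:idem}, with
central charge $1-6/((n+2)(n+3))$. So $n$ is an integer, and $\Span\{e,f,y\}$ is the
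Griess algebra of $\A_n$.

It remains to treat the case where also $B_{1/16}\ne0$. Then $n\ne1$, since
$31/16\notin K_4$. Let $x\in B_{1/16}$ be a unit vector with $yx=\lambda x$. It is a
lowest weight vector in a Ramond sector. The zero modes there satisfy $\psi_0^2=1/2$ and
$G_0^2=\frac{3}{2c_f}(\frac{31}{16}-\frac{c_f}{24})$ (cf.~\cite[Section 4.2]{LY}). Hence
\[
  \lambda^2=\frac{93}{64c_f}-\frac1{32}>\frac{15}{16}.
\]
Choose the sign of $y$ so that $\lambda>0$. The space $C=\Span\{e,f,y,x\}$ is a
subalgebra.

We maximize $F(a)=(a^2|a)$ over the unit vectors $a\in C$ with $(a|2e)\le1/\sqrt3$. Put
$\rho=\sqrt{3/(2c_f)}>1$ and $a_0=e+6\rho f+3y+6x$. Then $|a_0|=17/2$, $(a_0|2e)=1/2$ and
\[
 F(a_0)=\tfrac12+324\rho+27(\tfrac12+9\rho)+108(\tfrac1{16}+\tfrac{93}8\rho+3\lambda)
 >2150>\sqrt{12}\,|a_0|^3 .
\]
So a maximum point $a$ has $F(a)>\sqrt{12}$. If $(a|2e)=1/\sqrt3$, the Lagrange condition
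gives $(a^2|2e)\ge F(a)/\sqrt3>2$. This is impossible, because
$(a^2|2e)=2(a|ea)\le2(2\cdot\frac13+\frac12\cdot\frac23)=2$. Hence $a^2=F(a)a$, and
$e'=2a/F(a)$ is a Virasoro vector of central charge $8/F(a)^2<2/3$. It is an Ising vector
different from $e$. Since $n\ne1$, it has a non-zero $x$-component. So $e$ and $e'$
generate $x$, and then all of $C$. By Theorem \ref{thm:Sa}, $C$ is the Griess algebra of
$U_{3A}$.

From $(e|e')=13/2^{10}$ and $c_f=81/70$ we get
$e'=\frac{13}{256}e+\frac{105}{256}f+\xi y+\zeta x$. The coefficient of $x$ in
$e'^2=2e'$ gives $\frac{817}{1024}+\xi\lambda=1$. Suppose that $x'\in B_{1/16}$ is an
eigenvector of $y$ orthogonal to $x$. Then $yx'=\pm\lambda x'$ and $xx'=0$. So $e'$ acts
on $x'$ as $1$ or $305/512$, and neither lies in $K_3$. Thus $V_2=C$.
\qed

\subsection{Frames of length three}

We call $V_2$ \emph{indecomposable} if it is not a direct sum of two non-zero ideals.
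Given a frame, its orthogonal complement in $V_2$ is spanned by common highest weight
vectors. We call their tuples of eigenvalues the \emph{weights} of the frame. The entries
of a weight add up to $2$. Since $V$ is simple, $Y(x,z)x'\ne0$ for all non-zero $x,x'$.

\begin{prop}\label{prop:two}
If $V_2$ is indecomposable and $\dim B_0\ge2$, then $V_2$ is the Griess algebra of
$U_{4B}$.
\end{prop}

\pf
Suppose that $B_0$ contains an Ising vector $e'$. Then $\w=e+e'+g$ is a frame with
$c_g<1$. Let $(h_1,h_2,h_3)$ be a weight. We have $h_3\ne1,2$. If $h_1h_2=0$, we apply
Proposition \ref{prop:one} to the commutant of $e$ or $e'$. It gives
$(c_g,h_3)=(\frac7{10},\frac32)$ or $(\frac{21}{22},\frac{31}{16})$.

Suppose that a unit vector $x$ has a weight with $h_1h_2\ne0$. Then $h_3$ is $23/16$ or
$15/8$, and neither lies in $K_4\cup K_{11}$. So no weight has $h_1h_2=0$. As $x^2$ is
fixed by $\tau_e$ and $\tau_{e'}$, it lies in $\Span\{e,e',g\}$.

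If $h_3=23/16$, we may assume $h_1=1/2$ and write $x=\psi\otimes G$. Then
$t=\frac14e'+\frac{23}{8c_g}g$. The vectors $e'_{(0)}G$ and $g_{(0)}G$ are independent, so
\eqref{eq:jac} forces $\frac14=\frac{23}{8c_g}$, which is false.

If $h_3=15/8$, choose $0<\theta<0.017$ with $\theta(1-\theta)=56c_g/(3375-c_g)$. Then
\[
  e''=\theta(e+e')+\tfrac{8-\theta}{15}\,g+\sqrt{8\theta(1-\theta)}\,x
\]
is a Virasoro vector of central charge $\theta+\frac{8-\theta}{15}c_g<\frac7{10}$. So it
is an Ising vector, and $(e|e'')=\theta/4$. Theorem \ref{thm:Sa} gives $\theta=1/64$, and
then $c_g=465/511$. This number is not of the form $c(p)$.

Thus every weight has $h_1h_2=0$. By indecomposability both $(h,0,2-h)$ and $(0,h,2-h)$
occur, with $h=1/2$ or $1/16$. Their product yields a highest weight vector in $V$ with
eigenvalues $(h,h,h')$. Here $h'=0$ if $h=1/2$, and $h'\in\{0,\frac56,\frac72,8\}$ if
$h=1/16$. Its total weight is $1$ or is not an integer, a contradiction.

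So $B_0$ has no Ising vector. By Lemma \ref{lem:min} and $c_f<3/2$, there is a frame
$\w=e+f_1+f_2$ with both $f_i$ of type $4$. The possible weights of such a frame are
\[
 \lambda_1=(\tfrac12,\tfrac32,0),\quad \lambda_2=(\tfrac12,0,\tfrac32),\quad
 \nu_1=(\tfrac1{16},\tfrac7{16},\tfrac32),\quad \nu_2=(\tfrac1{16},\tfrac32,\tfrac7{16}).
\]
By Proposition \ref{prop:one}, each $\lambda_i$ has multiplicity at most one. We claim
that both occur for a suitable frame of these types. If no $\nu_i$ occurs, this follows
from indecomposability.

Suppose that $\nu_1$ occurs, and let $X$ be the module it gives over
$R=\la e,f_1,f_2\ra$. If $\lambda_1$ did not occur, then $R\oplus X$ would be a simple
$\Z_2$-graded VOA by the fusion rules. Then $X$ would be a simple current \cite{Mc},
which it is not. So there is a vector $y_1$ of weight $\lambda_1$, and we take an
eigenvector $x$ of $y_1$ of weight $\nu_1$. The three Ising vectors in
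$\Span\{e,f_1,y_1\}$ have sum $\frac54(e+f_1)$, so their eigenvalues on $x$ add up to
$5/8$. One of them, $e'$, must have the eigenvalue $1/2$. The frame
$(e',e+f_1-e',f_2)$ proves the claim.

When both $\lambda_i$ occur, no $\nu_i$ does: the product of $\nu_1$ and $\lambda_2$ has
eigenvalues $(\frac1{16},\frac7{16},0)$, of non-integral sum, and similarly for $\nu_2$.
So $V_2$ has a basis $e,f_1,f_2,y_1,y_2$ with $y_i^2=2e+\frac{30}7f_i$ and $y_1y_2=0$.
This is the Griess algebra of $U_{4B}$ \cite{LYY}.
\qed

\section{VOAs of central charge less than two}

\subsection{Two commutant subalgebras}\label{sec:coset}

Let $\mathcal L(k,j)$, $0\le j\le k$, be the integrable
$\hat{\mathfrak{sl}}_2$-modules of level $k$. By \cite{GKO},
\begin{equation}\label{eq:gko}
 \mathcal L(k,j)\otimes\mathcal L(1,i)=\bigoplus_{l\equiv i+j\ (2)}
 L(c(k+2),h_{j+1,l+1})\otimes\mathcal L(k+1,l).
\end{equation}
We define two unitary VOAs $W$, each with an involution $\iota$.

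For $c=9/5$, let $W$ be the commutant of the diagonal Heisenberg algebra in
$\mathcal L(3,0)\otimes\mathcal L(1,0)$. Let $\iota$ be the Chevalley involution on both
factors.

For $c=13/7$, view the lattice VOA $V_{D_3}$ as the even part of six free fermions, and
let $\iota$ negate three of them. Then
$V_{D_3}^\iota=\mathcal L(2,0)\otimes\mathcal L(2,0)$. The diagonal $\mathcal L(4,0)$ lies
in $V_{A_2}=\mathcal L(4,0)\oplus\mathcal L(4,4)$, whose two other irreducible modules
restrict to $\mathcal L(4,2)$. Let $W$ be the commutant of the diagonal $\mathcal L(5,0)$
in $V_{D_3}\otimes\mathcal L(1,0)$.

The parafermion decomposition of $\mathcal L(3,0)$, respectively \eqref{eq:gko}, gives
\[
 W=\bigoplus_{j\in\Z}W^j,\qquad W^j=P_j\otimes M(1,j\beta),
\]
where the $M(1,j\beta)$ are Fock modules of rank one. Here
$P_j=L(c(p),0)\oplus L(c(p),h_{1,p})$ if $3\mid j$, and $P_j=L(c(p),h)$ otherwise, with
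\[
 (p,\,h,\,(\beta,\beta))=(5,\tfrac23,\tfrac83)\quad\text{or}\quad(6,\tfrac43,\tfrac43).
\]
The involution $\iota$ negates $\beta$ and the summand $L(c(p),h_{1,p})$ of $P_0$. Let
$U_{9/5}$ and $U_{13/7}$ be the compact forms of $W^\iota$, and let $g$ be the conformal
vector of $P_0$.

\begin{lem}\label{lem:coset}
The VOAs $U_{9/5}$ and $U_{13/7}$ are regular and are generated by their Griess algebras,
which are those of Proposition \ref{prop:noIsing}.
\end{lem}

\pf
The VOA $W$ is a simple current extension of $P_0\otimes V_{3\Z\beta}$, so it is regular.
So is $W^\iota$, by \cite{CM}. The latter is of OZ-type. Its Griess algebra is spanned by
$g$, $\w-g$ and a vector $x\in W^1\oplus W^{-1}$ with $gx=hx$. It is indecomposable, and
its central charge does not occur in Section 5. So Proposition \ref{prop:noIsing} applies.

The number $(\beta,\beta)/2$ is not of the form $m^2/4$, so $W^1$ is irreducible over
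$\la g,\w-g\ra$. Hence the Griess algebra generates $(1+\iota)W^1$. As $W$ is simple,
$W^1\cdot W^j=W^{j+1}$. The spaces $(1+\iota)W^j$, $j\ge0$, have no
$\la\w-g\ra$-constituent in common, so their components in a product can be separated.
By induction they are all generated.
\qed

\begin{thm}\label{thm:main}
Let $V$ be a compact VOA of central charge $c<2$ which is generated by its Griess
algebra. Then $V$ is a tensor product of simple Virasoro VOAs and of VOAs from the list
\[
  \A_n\ (n\ge1),\qquad U_{9/5},\qquad U_{13/7},\qquad U_{3C},\qquad U_{3A},\qquad U_{4B}.
\]
In particular, $V$ is determined by its Griess algebra with its bilinear form.
\end{thm}

\pf
Complementary ideals of $V_2$ generate commuting compact sub VOAs, and $V$ is their
tensor product. So let $V_2$ be indecomposable. If $\dim V_2=1$, then $V$ is a Virasoro
VOA. Dimension $2$ is impossible by Lemma \ref{lem:min}. Otherwise $V_2$ is the Griess
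algebra of a VOA in the list, by Propositions \ref{prop:noIsing}, \ref{prop:one} and
\ref{prop:two} and Lemma \ref{lem:coset}.

We apply Theorem \ref{thm:unique}. In the 3-dimensional cases, $V_2$ is spanned by $\w$
and two vectors whose third eigenvalues are $h_{1,2}$ or $h_{1,3}$, and we take
$m_{12}=m_{21}=2$. For $U_{3A}$ we take $e,e',\tau_ee'$ and all $m_{ij}=1$. For $U_{4B}$,
let $e_i\ne e$ be an Ising vector in $\Span\{e,f_i,y_i\}$. We take
$(a_1,\dots,a_4)=(f_1,e_1,e_2,f_2)$, with $m_{12}=m_{43}=2$,
$m_{21}=m_{23}=m_{32}=m_{34}=1$, and the other $m_{ij}$ zero.
\qed

\begin{rem}\label{rem:sharp}
The $N=1$ Virasoro superalgebra is unitary for every central charge at least $3/2$. So
the construction of $\A_n$ gives a compact VOA generated by an indecomposable
3-dimensional Griess algebra for every real $c\ge2$. We make no classification claim in
that range.
\end{rem}

\subsection{Automorphisms}

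\begin{thm}\label{thm:group}
Let $U$ be one of the VOAs in \eqref{eq:list}, and let $V$ be any complex VOA which
contains its complexification as a sub VOA. Let $G$ be the subgroup of $\mathrm{Aut}(V)$
generated by the $\tau_a$ for all Virasoro vectors $a\in U$ with $c_a<1$.\\
(1) If $U=\A_n$, then $G$ is elementary abelian of order at most $4$ \cite{LY}.\\
(2) If $U=U_{9/5}$ or $U_{13/7}$, there are exactly three such vectors $g,a,a'$, and
$\tau_g\tau_a\tau_{a'}=1$. So $G$ is elementary abelian of order at most $4$.\\
(3) If $U=U_{3C}$ or $U_{3A}$, then $G\cong\mathrm S_3$.\\
(4) If $U=U_{4B}$, then $G=\la\tau_{e_1},\tau_{e_2}\ra$ and
$(\tau_{e_1}\tau_{e_2})^2=\tau_e$. So $G$ is a quotient of $\mathrm D_8$.
\end{thm}

\pf
We use two remarks. First, a solution of $y^2=2y$ in $U_2$ is simple if $1$ is not an
eigenvalue of $y$. This holds if $y$ or $\w-y$ is zero or has central charge less than
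$1$. By B\'ezout's inequality, a list of $2^{\dim U_2}$ such solutions is complete.

Second, for $a$ of type $p$, let $J_a=L(c(p),h_{1,p})$. Its fusion with $h_{r,s}$ is
$h_{r,p+1-s}$. The number $h_{r,p+1-s}-h_{r,s}-h_{1,p}$ lies in $\Z$ if $\tau_a=1$ on
$h_{r,s}$, and in $\frac12+\Z$ if $\tau_a=-1$. So the powers of $z$ in a field from $J_a$
detect $\tau_a$.

(2) By the first remark, the three vectors are $u_1,u_2,u_3$ in \eqref{eq:sym}, or
$u,u',g$ in \eqref{eq:g}. One of them is the vector $g$ of Section \ref{sec:coset}. Their
involutions fix $U$ pointwise, so they act by signs on each irreducible $U$-module. Let
$\Gamma\subset\{\pm1\}^3$ be the set of the resulting triples. Signs multiply under
fusion, and fusion products of irreducible $U$-modules are non-zero. So $\Gamma$ is a
group.

By \cite{DRX}, each irreducible $U$-module lies in an irreducible untwisted or
$\iota$-twisted $W$-module $M$. Since $\iota$ negates $J_g\subset W$, we have $\tau_g=1$
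exactly in the untwisted case. The vector $a$ acts on the weight one space of $W$ by its
coefficient of $\w-g$. By \eqref{eq:sym} and \eqref{eq:g} this is $2/3\in K_5$ or
$1/10\in K_4$, and there $\tau_a=1$. So $\tau_a$ is trivial on $W$ and is a scalar on $M$.
If $M$ is untwisted, then $\exp(\pi i\beta_{(0)}/(\beta,\beta))$ acts on it. This
automorphism negates $x$, so it conjugates $a$ to $a'$. Thus $\tau_g=1$ implies
$\tau_a=\tau_{a'}$, and $|\Gamma|\le4$.

It remains to realize the four triples with product $1$; we use \eqref{eq:gko}. For
$c=13/7$, the module $\mathcal L(2,j)\otimes\mathcal L(2,j')\otimes\mathcal L(1,0)$ has the
signs $((-1)^{j+j'},(-1)^j,(-1)^{j'})$. For $c=9/5$, on
$\mathcal L(3,0)\otimes\mathcal L(1,1)$ we have $\tau_g=1$, while the coset vector of
\eqref{eq:gko} has the sign $-1$. So $(1,-1,-1)\in\Gamma$. Its permutations lie in
$\Gamma$, because $\mathrm S_3$ acts on $U$ by Theorem \ref{thm:unique}. Since $V$ is a
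sum of irreducible $U$-modules, (2) follows.

(3) In both cases there are three Ising vectors, and the involution of each exchanges the
other two. So these involutions generate $\mathrm S_3$. In $U_{3C}$ the remaining vectors
are the $f=\w-e$. Since $J_e\otimes J_f\subset U_{3C}$ \cite{LYY}, we get $\tau_f=\tau_e$.

The VOA $U_{3A}$ has an $\mathrm S_3$-invariant frame $u+v$ of types $5$ and $6$, and it
contains $J_u\otimes\la v\ra$ and $\la u\ra\otimes J_v$ \cite{SY}. So $\tau_u=\tau_v=1$.
Each Ising vector $e$ lies in a copy of $\A_3$ containing $u$ and $v$, and Theorem
\ref{thm:LY} gives $\tau_{\sigma_eu}=\tau_{\sigma_ev}=\tau_e$. The vectors $0,\w,u,v$ and
the three quadruples $e,\w-e,\sigma_eu,\sigma_ev$ are all $16$ solutions.

(4) The two copies of $\A_1$ generated by $e,f_i,y_i$ contain five Ising vectors and six
vectors of type $4$. The two copies of $\A_8$ generated by $e,f_1+f_2,y_1\pm y_2$ contain
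eight vectors of types $10$ and $11$. With complements, $0$ and $\w$, these are all $32$
solutions. The involution $\tau_{e_1}$ exchanges $e_2$ and $\sigma_ee_2$, so Theorem
\ref{thm:LY} gives $(\tau_{e_1}\tau_{e_2})^2=\tau_e$. By the same theorem, it is now
enough to prove $\tau_u=1$ for $u$ of type $10$.

By \cite[Proposition 4.5]{LY}, $\tau_u=(-1)^{r+1}$ on an irreducible $\A_8$-module built
on the $N=1$ highest weight
\[
  \frac{(12r-10s)^2-4}{960}+\varepsilon ,
\]
where $\varepsilon=0$ if $r\equiv s\pmod2$ and $\varepsilon=1/16$ otherwise. For the
weight $3/2$ we have $|12r-10s|=38$, so $r$ is odd. Hence $\tau_u$ fixes $y_1\mp y_2$,
and so all of $U$. Its $(-1)$-eigenspace in $V$ is therefore a $U$-module.

If this module were non-zero, then \cite[Proposition 3.2]{LY} would give an untwisted or
twisted module over the tensor square of the $N=1$ algebra of central charge $7/10$. Its
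lowest weight is a sum of two numbers from $\{0,\frac1{10}\}$, or of two numbers from
$\{\frac3{80},\frac7{16}\}$. Then $|12r-10s|\in\{2,10,14\}$ with $r\equiv s$, or
$|12r-10s|\in\{4,20,28\}$ with $r\not\equiv s$. In every case $r$ is odd, a
contradiction.
\qed

\end{document}
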